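\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hc}{\mathsf c}
\newcommand{\hb}{\mathsf b}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\what}{\widehat}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp $L^p$-asymptotics on symmetric spaces]{Sharp $L^p$-asymptotics of the heat equation and of radial semigroups on Riemannian symmetric spaces of noncompact type}
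\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of noncompact type, let $p\in[1,\infty]$, and let $\{\psi_t\}$ be any convolution semigroup of $K$-biinvariant probability densities in $L^p(X)$. We show that $\|\psi_t\|_p^{-1}(\mu\ast\psi_t-M_p\mu\cdot\psi_t)$ tends to zero in $L^p(X)$, where $M_p\mu$ is Papageorgiou's mass function. The initial datum $\mu$ needs no symmetry. The class of admissible data contains $L^1(X)$, and for $p<\infty$ it cannot be enlarged by any positive datum. For the heat kernel we also find the exact rate of convergence, for every $p$ and in every rank.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $h_t$ be the heat kernel of $\R^n$ and let $f\in L^1(\R^n)$ have integral $M(f)$. It is classical (see \cite{V1}) that for all $p\in[1,\infty]$,
\begin{equation}\label{euc}
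\lim_{t\to\infty}\|h_t\|_p^{-1}\|f\ast h_t-M(f)h_t\|_p=0 .
\end{equation}
We study the analogue of \eqref{euc} on a Riemannian symmetric space $X=G/K$ of noncompact type: for which data it holds, for which kernels, and how fast. The notation is explained in Section \ref{prelim}. The word \emph{radial} means $K$-biinvariant, and $\gamma_p=2/p-1$.

Put $r=\min\{p,2\}$, and let $\cL^r(G//K)$ be the space of radial $f$ with $\what{|f|}(i\gamma_r\rho)<\infty$. Naik, Ray and Sarkar \cite{NRS} proved that \eqref{euc} holds on $X$ for $f\in\cL^r(G//K)$, with $\what f(i\gamma_r\rho)$ in place of $M(f)$. They proved the same for the fractional heat kernels. For data that are not radial, Papageorgiou \cite{P} found that the constant must be replaced by a function, which we now recall.

Let $B=K/M$ be the Furstenberg boundary and $P(x,b)=e^{2\langle\rho,A(x,b)\rangle}$ the Poisson kernel. Let $b_x\in B$ be the angular coordinate of $x\in X$. Our data are locally finite complex measures $\mu$ on $X$, and a function $f$ is identified with $f\,dx$. For $p\in[1,2]$ put
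\begin{gather*}
\cF_p\mu(b)=\int_XP(y,b)^{1/p}\,d\mu(y),\qquad M_p\mu(x)=\cF_p\mu(b_x),\\
\|\mu\|_{(p)}=\big\|\cF_p|\mu|\big\|_{L^p(B)} .
\end{gather*}
For $p\in(2,\infty]$ put
\[
M_p\mu(x)=\frac{\mu\ast\varphi_0(x)}{\varphi_0(x)},\qquad
\|\mu\|_{(p)}=\frac{\||\mu|\ast\varphi_0\|_p}{\|\varphi_0\|_p}.
\]
The function $M_p\mu$ is the mass function of \cite{P}. We define
\[
\cL^p(X)=\{\mu:\|\mu\|_{(p)}<\infty\}\quad(p<\infty),\qquad
\cL^\infty(X)=\{\mu:|\mu|\ast\varphi_0\in C_0(X)\}.
\]
If $\mu$ is radial, then $\|\mu\|_{(p)}=\what{|\mu|}(i\gamma_r\rho)$ and $M_p\mu$ is the constant $\what\mu(i\gamma_r\rho)$. So the radial functions in $\cL^p(X)$ are exactly those of \cite{NRS}.

A \emph{radial semigroup} is a family $\{\psi_t\}_{t\in T}$ of radial probability measures on $G$ with $\psi_s\ast\psi_t=\psi_{s+t}$, where $T=(0,\infty)$ or $T=\N$. Examples are the heat kernels $h_t$, the fractional heat kernels, and the convolution powers of any radial probability density. Our first main result is the following.

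\begin{thm}\label{main}
Let $p\in[1,\infty]$, and let $\{\psi_t\}$ be a radial semigroup with $\psi_{t_0}\in L^p(X)$ for some $t_0$.
\begin{enumerate}
\item[(a)] If $\mu\in\cL^p(X)$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}\|\psi_t\|_p^{-1}\|\mu\ast\psi_t-M_p\mu\cdot\psi_t\|_p=0 .
\end{equation}
\item[(b)] For every positive $\mu$,
\[
\lim_{t\to\infty}\|\psi_t\|_p^{-1}\|\mu\ast\psi_t\|_p=\|\mu\|_{(p)}\in[0,\infty].
\]
\item[(c)] If $p=\infty$ and $\mu$ is positive, then $\mu\ast\psi_t/\psi_t(o)$ converges in $C_0(X)$ if and only if $\mu\in\cL^\infty(X)$.
\end{enumerate}
\end{thm}

The hypothesis $\psi_{t_0}\in L^p(X)$ is needed for \eqref{conv} to make sense, and no moment of $\psi_t$ is assumed. Part (b) shows that the class of data is optimal: if $p<\infty$ and $\mu\notin\cL^p(X)$ is positive, then $\mu\ast\psi_t$ is not even of the order of $\psi_t$. Part (c) is the corresponding statement for $p=\infty$.

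\begin{cor}\label{cor}
Let $p$ and $\{\psi_t\}$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Every finite measure belongs to $\cL^p(X)$. For $q>1$, we have $L^q(X)\subset\cL^p(X)$ if and only if $q<\min\{p,2\}$.
\item[(b)] If $\mu\in\cL^p(X)$ and $z\in\C$, then
\[
\lim_{t\to\infty}\frac{\|\mu\ast\psi_t-z\psi_t\|_p}{\|\psi_t\|_p}=
\begin{cases}\|\cF_p\mu-z\|_{L^p(B)},&p\le2,\\
\|\mu\ast\varphi_0-z\varphi_0\|_p/\|\varphi_0\|_p,&p>2.\end{cases}
\]
This limit is positive for all $z$ if $\mu=f(y^{-1}\cdot)$, where $y\in G\setminus K$ and $f\in L^1(X)$ is radial, non-negative and nonzero.
\end{enumerate}
\end{cor}

Our second main result gives the rate for the heat kernel. Write
\[
E_t\mu=\mu\ast h_t-M_p\mu\cdot h_t,\qquad \cE_t(\mu)=\|h_t\|_p^{-1}\|E_t\mu\|_p .
\]
For $p\in[1,2]$ let
\[
V_p\mu(b)=\int_XA(y,b)P(y,b)^{1/p}\,d\mu(y)\in\fa_\C .
\]
If $p<2$, let $u_p(z)=e^{-|z|^2/4}$ and $\mathcal C_p=\fa$. Let $u_2(z)=\varpi(z)e^{-|z|^2/4}$ and $\mathcal C_2=\fa_+$, where $\varpi$ is the product of the positive indivisible roots. We call $\mu$ \emph{nontrivial} if it is not a multiple of the Dirac mass $\delta_o$.

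\begin{thm}\label{rate}
\begin{enumerate}
\item[(a)] Let $p\in[1,2]$ and $\mu_1:=(1+|\cdot|)\mu\in\cL^p(X)$. Then $\cE_t(\mu)\le Ct^{-1/2}\|\mu_1\|_{(p)}$ for $t\ge1$, with $C=C(X,p)$, and
\begin{equation}\label{limit}
\lim_{t\to\infty}\sqrt t\,\cE_t(\mu)=\frac{\|\langle V_p\mu(b),\nabla u_p(z)\rangle\|_{L^p(B\times\mathcal C_p)}}{\|u_p\|_{L^p(\mathcal C_p)}} .
\end{equation}
The limit vanishes only if $V_p\mu=0$. For $p<2$ it is positive whenever $\mu$ is positive and nontrivial.
\item[(b)] Suppose that $p\ge2$, $\mu$ is radial and $\int(1+|y|)^2\varphi_0(y)\,d|\mu|(y)<\infty$; or that $p>2$ and $\int(1+|y|)^2\,d|\mu|(y)<\infty$. Then $t\,\cE_t(\mu)$ has a finite limit, given in \eqref{lim2} and \eqref{limp}. It is positive whenever $\mu$ is positive and nontrivial.
\item[(c)] Let $p\in[1,\infty]$ and $\theta(t)\to\infty$. Then there is a radial function $f\in\cL^p(X)$ with $\limsup_{t\to\infty}\theta(t)\cE_t(f)=\infty$.
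\end{enumerate}
\end{thm}

We now compare these results with earlier work. For radial data, $p=1$ and the heat kernel, \eqref{conv} is due to V\'azquez \cite{V2} on real hyperbolic spaces and to Anker, Papageorgiou and Zhang \cite{APZ} in general. The other values of $p$ are in \cite{NRS}. Papageorgiou \cite{P} proved \eqref{conv} for the heat kernel when
\[
\int_X|f(y)|\,e^{(2/r)\langle\rho,y^+\rangle}\,dy<\infty,
\]
and asked whether it holds for all $f\in L^1(X)$. Corollary \ref{cor}(a) answers this. Results with similar exponential weights are known on affine buildings \cite{PT} and on homogeneous trees \cite{P2}. Recently Ca\~nizo, G\'arriz and Mar\'in \cite{CGM} treated $p=1$ on real hyperbolic spaces. They obtain convergence for non-negative integrable data. They also obtain the upper bound $t^{-1/2}$ for data of finite entropy, under an exponential moment condition if the data are not radial.

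In \cite[Section 5]{NRS} the rate $t^{-1}$ is found for radial data in rank one with $p\ge2$, and it is shown to be sharp for $p=2$. The rates in higher rank, for $p<2$, and on all of $\cL^r(G//K)$ are left open there. Theorem \ref{rate} settles these three cases. Corollary \ref{cor}(b) gives for every $p$ the counterexamples that \cite{NRS} constructs for $p=1,2$ and expects in general.

\begin{rem}
We do not characterize the signed data outside $\cL^p(X)$ for which cancellation still gives convergence. We also give no rates for semigroups other than the heat semigroup.
\end{rem}

For $p\le2$, the proof of Theorem \ref{main} uses no pointwise estimate of $\psi_t$. Herz's majorization principle \cite{Her} reduces \eqref{conv} to the asymptotic invariance of $\psi_t$ under the solvable group $NA$. We deduce this invariance from the radial case. For $p>1$ we use Day's uniform convexity argument \cite{Day}. For $p=1$ we use the minimality of the Poisson kernel, in the spirit of the link between the Liouville property and asymptotic invariance \cite{KV}. The radial case follows from a binomial argument that goes back to the ratio limit theorem of Chung and Erd\H os \cite{CE}. For $p>2$ we use a version of Bougerol's local limit theorem \cite{Bou}. The proof of Theorem \ref{rate} also uses the contour shift and the heat kernel quotients of \cite{AJ,APZ,P}, carried one order further.

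Section \ref{prelim} contains the preliminaries. Section \ref{kernels} reduces general data to radial data. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{semi}, and Theorem \ref{rate} in Section \ref{rates}.

\section{Preliminaries}\label{prelim}

\subsection{Basic notations}
The conjugate exponent of $p$ is $p'$. We write $F_1\lesssim F_2$ if $F_1\le CF_2$ for some constant $C$, and $F_1\asymp F_2$ if also $F_2\lesssim F_1$. The space $C_0(X)$ consists of the continuous functions that vanish at infinity. For the facts quoted below without a reference, see \cite{GV,Hel}.

\subsection{Symmetric space}
The group $G$ is connected, noncompact and semisimple with finite center, $K$ is a maximal compact subgroup, and $o=eK$. Functions on $X$ are regarded as right $K$-invariant functions on $G$, and $|x|=\dist(o,x)$. For radial $\psi$ we put $\mu\ast\psi(x)=\int\psi(y^{-1}x)\,d\mu(y)$. Convolution of radial measures is commutative.

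Let $G=NAK$ be an Iwasawa decomposition, $g=n\exp(A(g))k$. The Lie algebra $\fa$ of $A$ has dimension $\ell$ and is identified with its dual. We denote by $\fa_+$ the positive chamber, by $W$ the Weyl group, and by $\Sigma^+$ and $\Sigma_r^+$ the positive and the positive indivisible roots. As usual, $\rho$ is the half sum of the positive roots counted with multiplicity. Put
\[
\varpi(H)=\prod_{\alpha\in\Sigma_r^+}\langle\alpha,H\rangle,\qquad
\omega(H)=\min_{\alpha\in\Sigma^+}\langle\alpha,H\rangle,\qquad \nu=\ell+2|\Sigma_r^+| .
\]
The only $W$-invariant vector of $\fa$ is $0$.

Let $M$ be the centralizer of $A$ in $K$. The boundary $B=K/M=G/MAN$ has the base point $b_0=eM$ and the $K$-invariant probability measure $db$. We put $A(x,kM)=A(k^{-1}x)$. Every $x\in X$ can be written as $k\exp(x^+)o$ with $x^+\in\overline{\fa_+}$. The point $b_x=kM$ is well defined if $x^+\in\fa_+$, hence for almost every $x$. We have (see \cite[Lemma 2.1.2]{AJ})
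\begin{equation}\label{lip}
\begin{gathered}
|A(x,b)-A(y,b)|\le\dist(x,y),\\
|x^+-y^+|\le\dist(x,y),\qquad|(y^{-1}x)^+-x^+|\le|y| .
\end{gathered}
\end{equation}
Also $\int_BP(x,b)\,db=1$ and $P(x,kM)=e^{2\langle\rho,x^+\rangle}$, so $P(x,\cdot)$ is nonconstant for $x\ne o$.

The group $S=NA$ acts simply transitively on $X$. Under $s\mapsto so$, the measure $dx$ corresponds to a left Haar measure $ds$. The function $P(\cdot,b_0)$ is a character of $S$, and
\begin{gather}
\int_SF(ss_0)\,ds=P(s_0,b_0)\int_SF(s)\,ds,\qquad
\int_GF=\int_K\int_SF(ks^{-1})\,ds\,dk,\label{iw}\\
\int_GF=\int_K\int_{\fa_+}\int_KF(k_1\exp H\,k_2)J(H)\,dk_1\,dH\,dk_2 .\label{car}
\end{gather}
Here $J(H)\lesssim e^{2\langle\rho,H\rangle}$ and $J(H)=c_Je^{2\langle\rho,H\rangle}(1+O(e^{-\omega(H)}))$ with $c_J>0$.

Let $\bar{\mathfrak n}$ be the sum of the negative root spaces. We give $\mathfrak g$ its usual $K$-invariant Euclidean norm. Almost every $b\in B$ is of the form $\exp Y(b)\cdot b_0$ for a unique $Y(b)\in\bar{\mathfrak n}$. The sets $U_\varepsilon=\{b:|Y(b)|<\varepsilon\}$ form a base of neighbourhoods of $b_0$, and
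\begin{equation}\label{contr}
|Y(\exp H\cdot b)|\le e^{-\omega(H)}|Y(b)|,\qquad H\in\overline{\fa_+}.
\end{equation}

\begin{proposition}\label{tail}
There is $c\in(0,1]$ such that $\int_B|Y(b)|^c\,db<\infty$.
\end{proposition}

\begin{proof}
Let $\mathfrak q$ be the Lie algebra of $MAN$, and fix $H_0\in\fa_+$. If $kM=\exp Y\cdot b_0$, then $\mathfrak g=\bar{\mathfrak n}\oplus\Ad(k)\mathfrak q$, and $\Ad(\exp Y)H_0$ is the component of $H_0$ in the second summand. By Cramer's rule this component is $O(|\delta(k)|^{-1})$, where $\delta$ is a determinant. The function $\delta$ is real analytic on $K$, and $\delta(e)\ne0$. Since $Y$ is a polynomial function of $\Ad(\exp Y)H_0$, we get $|Y(kM)|\lesssim|\delta(k)|^{-L}$ for some $L$. As $K$ is compact and connected, the Weierstrass preparation theorem shows that a small negative power of $|\delta|$ is integrable.
\end{proof}

We shall use two classical theorems.

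\begin{thm}[Furstenberg \cite{Fur}, Karpelevich \cite{Kar}; see {\cite[Chapter XIII]{GJT}}]\label{minimal}
If $\Delta U=0$ on $X$ and $0\le U\le CP(\cdot,b_0)$, then $U$ is a constant multiple of $P(\cdot,b_0)$.
\end{thm}

\begin{thm}[Kunze--Stein phenomenon \cite{Cow}]\label{KS}
If $1\le q<2$ and $q<s<q'$, then $\|F_1\ast F_2\|_{L^s(G)}\lesssim\|F_1\|_{L^q(G)}\|F_2\|_{L^s(G)}$.
\end{thm}

The case $s=2$ is the theorem of \cite{Cow}. The other cases follow from it by interpolation and duality.

\subsection{Spherical Fourier analysis}
The spherical functions and the spherical transform are
\[
\varphi_\la(x)=\int_Be^{\langle i\la+\rho,A(x,b)\rangle}\,db,\qquad \what\mu(\la)=\int\varphi_{-\la}\,d\mu .
\]
The function $\varphi_\la$ is $W$-invariant in $\la$, and $\varphi_\la(x^{-1})=\varphi_{-\la}(x)$. For $\la\in\fa$ we have $|\varphi_\la|\le\varphi_0$. For radial $\mu$ we have $\mu\ast\varphi_\la=\what\mu(\la)\varphi_\la$. By \eqref{lip},
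\begin{equation}\label{harn}
e^{-|\rho||x|}\varphi_0(y)\le\varphi_0(y^{-1}x)\le e^{|\rho||x|}\varphi_0(y).
\end{equation}
For $p\in[1,2]$ write $\phi_p=\varphi_{-i\gamma_p\rho}=\int_BP(\cdot,b)^{1/p}\,db$, so that $\phi_2=\varphi_0$. Then
\[
e^{-2|\rho||x|}\le\phi_p(x)\le1,\qquad
\phi_p(x)\lesssim(1+|x|)^{|\Sigma_r^+|}e^{-\frac2{p'}\langle\rho,x^+\rangle}.
\]
In particular $\phi_p\in L^s(X)$ for $s>p'$, and $(1+|\cdot|)^2\varphi_0\in L^s(X)\cap C_0(X)$ for $s>2$.

The Plancherel measure is $C_o|\hc(\la)|^{-2}d\la$. If $\psi\in L^1\cap L^2$ is radial and continuous, and $\what\psi$ is integrable for this measure, then
\begin{equation}\label{inv}
\psi(x)=C_o\int_\fa\what\psi(\la)\varphi_\la(x)|\hc(\la)|^{-2}\,d\la .
\end{equation}
The next two facts are taken in the form given in \cite[Section 2]{APZ} and \cite[Section 2]{NRS}. First, $\hc(-\la)^{-1}=\varpi(-i\la)\hb(-\la)^{-1}$, where $\hb(-\la)^{-1}$ is holomorphic and has no zeros on $\fa+i\overline{\fa_+}$. It has polynomial growth there, and so do all its derivatives. Second, for regular $\la\in\fa$ and $H\in\fa_+$,
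\begin{equation}\label{HC}
\varphi_\la(\exp H)=\sum_{w\in W}\hc(w\la)e^{\langle iw\la-\rho,H\rangle}\sum_{q\in2Q}\Gamma_q(w\la)e^{-\langle q,H\rangle}.
\end{equation}
Here $Q$ is the monoid generated by the simple roots and $\Gamma_0=1$. Each $\Gamma_q$ is holomorphic on $\fa+i\overline{\fa_+}$ and satisfies $|\Gamma_q(\la)|\le C(1+|q|)^d$ there, with $C$ and $d$ independent of $q$ and $\la$.

\subsection{Heat kernel}
We have $\what{h_t}(\la)=e^{-t(\langle\la,\la\rangle+|\rho|^2)}$. The estimates of \cite{AJ,AO} give, for $t\ge1$, $H\in\overline{\fa_+}$ and some constant $L$,
\begin{equation}\label{AJ}
h_t(\exp H)\lesssim t^{-\frac\nu2}\Big(1+\frac{|H|}t\Big)^L\Big\{\prod_{\alpha\in\Sigma_r^+}(1+\langle\alpha,H\rangle)\Big\}e^{-|\rho|^2t-\langle\rho,H\rangle-\frac{|H|^2}{4t}},
\end{equation}
and
\begin{equation}\label{norms}
\|h_t\|_p\asymp t^{-\frac\ell{2p'}}e^{-\frac4{pp'}|\rho|^2t}\quad(1\le p<2),\qquad
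\|h_t\|_2\asymp t^{-\frac\nu4}e^{-|\rho|^2t}.
\end{equation}

\section{Results for general radial kernels}\label{kernels}

In this section $p\in[1,2]$, and $\psi\in L^p(X)$ is radial, non-negative and nonzero. By \eqref{iw}, the formula
\[
R(s_0)F(s)=P(s_0,b_0)^{-1/p}F(ss_0)
\]
defines an isometric representation of $S$ on $L^p(S)$, and $\Psi(s)=\psi(s^{-1})/\|\psi\|_p$ is a unit vector. We measure the failure of $\Psi$ to be invariant by
\[
d_\psi(s)=\|R(s)\Psi-\Psi\|_{L^p(S)},\qquad D_\psi(r)=\sup_{|s|\le r}d_\psi(s)\le2 .
\]
For $y\in X$ and $k\in K$, define $s_{y,k}\in S$ by $s_{y,k}o=k^{-1}y$. Then $|s_{y,k}|=|y|$ and $P(s_{y,k},b_0)=P(y,kM)$. Since $\psi$ is radial, $\psi(y^{-1}ks^{-1})=\psi((ss_{y,k})^{-1})$. Hence
\begin{equation}\label{key}
\mu\ast\psi(ks^{-1})=\|\psi\|_p\int_XP(y,kM)^{1/p}\,R(s_{y,k})\Psi(s)\,d\mu(y).
\end{equation}
Minkowski's inequality in $L^p(S)$ and \eqref{iw} give Herz's inequality in the form
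\begin{equation}\label{herz}
\|\mu\ast\psi\|_p\le\|\mu\|_{(p)}\|\psi\|_p .
\end{equation}
For $\xi\in L^p(B)$ put
\[
\osc_\xi(\varepsilon)=\sup_{k'M\in U_\varepsilon}\Big(\int_K|\xi(kk'M)-\xi(kM)|^p\,dk\Big)^{1/p}.
\]
Translation is continuous in $L^p(K)$, so $\osc_\xi(\varepsilon)\to0$ as $\varepsilon\to0$.

\begin{proposition}\label{basic}
Let $\mu\in\cL^p(X)$, $\xi=\cF_p\mu$ and $\varepsilon>0$. Then
\begin{align*}
\|\mu\ast\psi-M_p\mu\cdot\psi\|_p\le{}&|U_\varepsilon|^{-1/p}\,\big\|D_\psi(|\cdot|)\mu\big\|_{(p)}\,\|\psi\|_p\\
&+\Big(\int_X\osc_\xi\big(\varepsilon e^{-\omega(x^+)}\big)^p\psi(x)^p\,dx\Big)^{1/p}.
\end{align*}
\end{proposition}

\begin{proof}
If $g=ks^{-1}$, then $g\cdot b_0=kM$. So \eqref{key} gives
\begin{multline}\label{diff}
\mu\ast\psi(g)-\xi(g\cdot b_0)\psi(g)\\
=\|\psi\|_p\int_XP(y,kM)^{1/p}\big(R(s_{y,k})\Psi-\Psi\big)(s)\,d\mu(y).
\end{multline}
By Minkowski's inequality, this function has norm at most $\|D_\psi(|\cdot|)\mu\|_{(p)}\|\psi\|_p$ in $L^p(G)$.

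The function $F=\mu\ast\psi-M_p\mu\cdot\psi$ is right $K$-invariant. Hence we may compute $\|F\|_p^p$ from \eqref{car} by integrating only over those $k_2$ with $k_2M\in U_\varepsilon$, and then dividing by $|U_\varepsilon|$. Let $g=k_1\exp H\,k_2$ with such a $k_2$. By \eqref{contr}, $g\cdot b_0=k_1k'M$, where $k'M\in U_{\varepsilon e^{-\omega(H)}}$ depends only on $H$ and $k_2$. Thus $F(g)$ is the sum of \eqref{diff} and
\[
\big(\xi(k_1k'M)-\xi(k_1M)\big)\psi(\exp H).
\]
The triangle inequality finishes the proof, if we integrate the last term first in $k_1$.
\end{proof}

\begin{proposition}\label{stein}
For $r\ge0$ we have $D_\psi(r)\le C(1+r)\int_{|s|\le2}d_\psi(s)\,ds$, where $C$ depends only on $X$.
\end{proposition}

\begin{proof}
Since $R$ is isometric, $d_\psi(s_1s_2)\le d_\psi(s_1)+d_\psi(s_2)$ and $d_\psi(s^{-1})=d_\psi(s)$. So $d_\psi(s)\le d_\psi(ss')+d_\psi(s')$. Integrating over $|s'|\le1$ gives the estimate for $|s|\le1$. Cutting the geodesic from $o$ to $so$ into pieces, we can write any $s\in S$ as a product of at most $1+|s|$ elements of $S$ of length at most one. The general case follows.
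\end{proof}

Call a non-negative radial function $\beta$ \emph{normalized} if $\what\beta(i\gamma_p\rho)=1$. The next proposition shows that the radial case of \eqref{conv} implies the general case, for any family of kernels.

\begin{proposition}\label{transfer}
Let $\psi_t\in L^p(X)$ be radial, non-negative and nonzero. Suppose that
\begin{equation}\label{radial}
\lim_{t\to\infty}\|\psi_t\|_p^{-1}\|\beta\ast\psi_t-\psi_t\|_p=0
\end{equation}
for every normalized $\beta\in C_c(X)$. Then \eqref{conv} holds for all $\mu\in\cL^p(X)$.
\end{proposition}

\begin{proof}
Let $\Psi_t$ be the unit vector attached to $\psi_t$. If $\beta\in C_c(X)$ is normalized, then $dm_\beta(s)=\beta(s)P(s,b_0)^{1/p}ds$ is a probability measure on $S$. By \eqref{key} with $k=e$, the hypothesis says that
\begin{equation}\label{mbeta}
\Big\|\int_SR(s)\Psi_t\,dm_\beta(s)-\Psi_t\Big\|_{L^p(S)}\longrightarrow0 .
\end{equation}
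We claim that $\int_{|s|\le2}d_{\psi_t}(s)\,ds\to0$.

\smallskip\noindent\textbf{Case I: $p>1$.} Choose $\beta$ positive on $\{|x|\le2\}$, and put $v_t(s)=\int_SR(s)\Psi_t\cdot\Psi_t^{p-1}$. Then $v_t\le1$, and $\int v_t\,dm_\beta\to1$ by \eqref{mbeta}. So $v_t\to1$ in $m_\beta$-measure. Since $\|R(s)\Psi_t+\Psi_t\|_{L^p(S)}\ge1+v_t(s)$, the uniform convexity of $L^p(S)$ gives $d_{\psi_t}\to0$ in $m_\beta$-measure. As $d_{\psi_t}\le2$, the claim follows.

\smallskip\noindent\textbf{Case II: $p=1$.} It suffices to show that $d_{\psi_t}(s_0)\to0$ for each $s_0\in S$. Suppose not. Then there are $c>0$, $t_j\to\infty$ and real functions $\zeta_j$ with $|\zeta_j|\le1$ such that the functions
\[
v_j(s)=\int_SR(s)\Psi_{t_j}\cdot\zeta_j
\]
satisfy $v_j(s_0)-v_j(e)\ge c$. We have $|v_j|\le1$. By \eqref{mbeta},
\[
\int_Sv_j(ss')\,dm_\beta(s')-v_j(s)\longrightarrow0\quad\text{uniformly in }s .
\]
The integrals here form an equicontinuous family of functions of $s$, because $m_\beta$ has a density in $C_c(S)$. So a subsequence of $v_j$ converges locally uniformly to a continuous function $v$. This function satisfies $|v|\le1$ and $v(s_0)\ne v(e)$. Also $\int v(ss')\,dm_\beta(s')=v(s)$ for every normalized $\beta\in C_c(X)$.

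Put $U(so)=(1+v(s))P(s,b_0)$. Then $\int_XU(sy)\beta(y)\,dy=U(so)$ for all $s\in S$ and all radial probability densities $\beta\in C_c(X)$. So $U$ is smooth and has the mean value property, whence $\Delta U=0$. Since $0\le U\le2P(\cdot,b_0)$, Theorem \ref{minimal} shows that $v$ is constant. This contradiction proves the claim.

\smallskip
By Proposition \ref{stein}, $D_{\psi_t}(r)\to0$ for every $r$. Dominated convergence, first on $X$ and then on $B$, gives $\|D_{\psi_t}(|\cdot|)\mu\|_{(p)}\to0$. By Proposition \ref{basic}, the upper limit of the quotient in \eqref{conv} is at most $\osc_\xi(\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\section{Results for radial semigroups}\label{semi}

Throughout this section $\{\psi_t\}$ is a radial semigroup with $\psi_{t_0}\in L^p(X)$. Then $\|\psi_t\|_p\le\|\psi_{t_0}\|_p$ for all $t\ge t_0$. We begin with radial data.

\begin{proposition}\label{binom}
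If $p\in[1,2]$, then \eqref{radial} holds for every normalized $\beta\in C_c(X)$.
\end{proposition}

\begin{proof}
The function $t\mapsto\what{\psi_t}(i\gamma_p\rho)$ is multiplicative with values in $(0,1]$. So it equals $e^{-\kappa t}$ for some $\kappa\ge0$, and $\sigma_t=e^{\kappa t}\psi_t$ is normalized. We first show that
\begin{equation}\label{subexp}
\liminf_{t\to\infty}t^{-1}\log\|\sigma_t\|_p\ge0 .
\end{equation}
For $p=1$ we have $\|\sigma_t\|_1=1$. For $1<q<p$, H\"older's inequality and $\|\psi_t\|_1=1$ give
\[
e^{-\kappa t}=\int_X\psi_t\phi_p\le\|\phi_p\|_{q'}\|\psi_t\|_q\le\|\phi_p\|_{q'}\|\psi_t\|_p^{p'/q'} .
\]
Since $\|\phi_p\|_{q'}<\infty$, we obtain \eqref{subexp} by letting $q\uparrow p$.

Next, let $g=\min\{\psi_{t_0},1\}$. The function $g\ast g$ is continuous, so $O=\{g\ast g>0\}$ is a nonempty open $K$-biinvariant subset of $G$. For some $H\in\fa$ it contains all the points $\exp(wH)$, $w\in W$. As $\sum_wwH=0$, the product set $O^{|W|}$ is a neighbourhood of $e$. Since $G$ is connected, some $O^j$ contains the support of $\beta+\beta\ast\beta$. Now $\psi_{2jt_0}\ge(g\ast g)^{\ast j}$, and the right side is continuous and positive on $O^j$. Hence, with $\tau=2jt_0$, there are $\epsilon\in(0,1/2)$ and a normalized $\eta$ such that
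\[
\sigma_\tau=\epsilon\beta+\epsilon\,\beta\ast\beta+(1-2\epsilon)\eta .
\]

Write $t=n\tau+s$ with $n\in\N$ and $\tau\le s<2\tau$. Put
\[
a_{j,l}=\binom nj\binom jl\epsilon^j(1-2\epsilon)^{n-j},\qquad
F_{j,l}=\beta^{\ast(j+l)}\ast\eta^{\ast(n-j)}\ast\sigma_s ,
\]
for $0\le j\le n$, where $a_{j,l}=0$ unless $0\le l\le j$. By \eqref{herz}, $\|F_{j,l}\|_p\le e^{2\kappa\tau}\|\psi_{t_0}\|_p$. By commutativity,
\[
\sigma_t=\sum_{j,l}a_{j,l}F_{j,l},\qquad
\beta\ast\sigma_t-\sigma_t=\sum_{j,l}(a_{j,l-1}-a_{j,l})F_{j,l}.
\]
Fix $\delta\in(0,1/2)$. Call $(j,l)$ good if $j\ge\epsilon n$ and $|2l-j-1|\le\delta j$. For a good pair,
\[
\Big|\frac{a_{j,l-1}}{a_{j,l}}-1\Big|=\frac{|2l-j-1|}{j+1-l}\le4\delta .
\]
Since $F_{j,l}\ge0$, the good pairs contribute at most $4\delta\sigma_t$ pointwise.

The numbers $a_{j,l}$ form a probability distribution. Under it, $j$ is binomial with parameters $(n,2\epsilon)$, and given $j$, the index $l$ is binomial with parameters $(j,1/2)$. By Hoeffding's inequality, the sum of $a_{j,l}+a_{j,l-1}$ over the pairs that are not good is at most $Ce^{-cn}$. Here $C,c>0$ depend only on $\epsilon$ and $\delta$. Therefore
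\[
\|\beta\ast\sigma_t-\sigma_t\|_p\le4\delta\|\sigma_t\|_p+C'e^{-cn}.
\]
By \eqref{subexp}, the last term is $o(\|\sigma_t\|_p)$. Now let $\delta\to0$.
\end{proof}

For $p>2$ we need a local limit theorem. It is essentially that of \cite{Bou}, and we include the short proof.

\begin{proposition}\label{llt}
Suppose that $p\ge2$, and put $k_t=\psi_t/\psi_t(o)$. As $t\to\infty$, we have $k_t\to\varphi_0$ locally uniformly, and $k_t\le(1+o(1))\varphi_0$ uniformly on $X$.
\end{proposition}

\begin{proof}
Note that $\psi_{t_0}\in L^1\cap L^2$, so $\psi_t$ is continuous for $t\ge2t_0$. Put $\chi_t=\what{\psi_t}/\what{\psi_t}(0)$ on $\fa$, and $\chi=\chi_{t_0}$. Then $\chi$ is the characteristic function of $-A(x,b)$ under the probability measure proportional to $\psi_{t_0}(x)P(x,b)^{1/2}\,dx\,db$. The law of this random vector is absolutely continuous. It has a finite second moment because $|x|^2\varphi_0(x)$ is bounded, and it has mean zero because $\chi$ is $W$-invariant. Hence
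\[
\chi(\la)=1-Q_0(\la)+o(|\la|^2),\qquad|\chi(\la)|\le e^{-c\min\{|\la|^2,1\}},
\]
where $Q_0$ is a positive definite quadratic form and $c>0$.

Write $t=nt_0+s$ with $2t_0\le s<3t_0$, so that $\chi_t=\chi^n\chi_s$. We have $|\chi_s|\le|\chi|^2$, which is integrable for the Plancherel measure. We also have $|\chi_s(\la)-1|\lesssim|\la|$ uniformly in $s$, because $|x|\varphi_0(x)$ is bounded and $\what{\psi_s}(0)\ge\what{\psi_{3t_0}}(0)$.

In the two integrals below, the region $|\la|>1$ contributes an exponentially small amount. On $|\la|\le1$ we replace $\la$ by $\la/\sqrt n$ and use dominated convergence. This gives
\begin{gather*}
n^{\nu/2}\int_\fa\chi_t(\la)\varphi_\la(x)|\hc(\la)|^{-2}\,d\la\longrightarrow I\varphi_0(x)\quad\text{locally uniformly},\\
n^{\nu/2}\int_\fa|\chi_t(\la)||\hc(\la)|^{-2}\,d\la\longrightarrow I,
\end{gather*}
where $I=|\hb(0)|^{-2}\int_\fa e^{-Q_0}\varpi^2>0$. Both assertions now follow from \eqref{inv} and $|\varphi_\la|\le\varphi_0$.
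\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem \ref{main}}]
Let $p\le2$. Part (a) follows from Propositions \ref{transfer} and \ref{binom}. By \eqref{car},
\begin{equation}\label{prod}
\|(M_p\mu-z)\psi_t\|_p=\|\cF_p\mu-z\|_{L^p(B)}\|\psi_t\|_p,\qquad z\in\C .
\end{equation}
So (a) gives (b) when $\|\mu\|_{(p)}<\infty$. If $\|\mu\|_{(p)}=\infty$, apply this to the restrictions of $\mu$ to large balls. Their norms are finite, and they increase to infinity by monotone convergence.

Let $p>2$. By Proposition \ref{llt}, $k_t\to\varphi_0$ in $L^p(X)$, so $\|\psi_t\|_p/\psi_t(o)\to\|\varphi_0\|_p$. Suppose that $\|\mu\|_{(p)}<\infty$. By \eqref{harn}, $\int\varphi_0\,d|\mu|<\infty$. By \eqref{harn} again and dominated convergence, $\mu\ast k_t$ is continuous for large $t$ and converges locally uniformly to $\mu\ast\varphi_0$. The function $M_p\mu\cdot k_t$ has the same limit. For large $t$, both functions are bounded in modulus by $2|\mu|\ast\varphi_0$. If $\mu\in\cL^p(X)$, it follows that
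\begin{equation}\label{profile}
\mu\ast k_t\to\mu\ast\varphi_0\quad\text{and}\quad M_p\mu\cdot k_t\to\mu\ast\varphi_0\quad\text{in }L^p(X),
\end{equation}
and in $C_0(X)$ when $p=\infty$. This proves (a) and the sufficiency in (c).

For positive $\mu$, Fatou's lemma and the bound $k_t\le(1+o(1))\varphi_0$ give $\|\mu\ast k_t\|_p\to\|\mu\ast\varphi_0\|_p$. This is (b). Finally, suppose that $\mu\ge0$ and that $\mu\ast k_t$ converges in $C_0(X)$. Then $\|\mu\|_{(\infty)}<\infty$ by (b), so the limit is $\mu\ast\varphi_0$. Hence $\mu\in\cL^\infty(X)$.
\end{proof}

\subsection{Lebesgue data and counterexamples}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(a) We have $\|\delta_y\|_{(p)}=1$ for every $y\in X$. So $\|\mu\|_{(p)}\le|\mu|(X)$ by Minkowski's inequality. For finite $\mu$ we also have $|\mu|\ast\varphi_0\in C_0(X)$.

Let $1<q<r=\min\{p,2\}$ and $f\in L^q(X)$. If $p\le2$, then Theorems \ref{main}(b) and \ref{KS} give $\|f\|_{(p)}\lesssim\|f\|_q$. If $p>2$, then $|f|\ast\varphi_0\in L^s$ for all $s\in(2,q')$ by Theorem \ref{KS}. Also $|f|\ast\varphi_0\in C_0$, because $\varphi_0\in L^{q'}$. So $f\in\cL^p(X)$.

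Conversely, suppose that $q>1$ and $L^q(X)\subset\cL^p(X)$. Then $\phi_r$ is integrable against every radial function in $L^q$, so $\phi_r\in L^{q'}$. Since $\phi_1=1$, we must have $r>1$. Now $\phi_r\notin L^{r'}$, for otherwise
\[
e^{-\frac4{rr'}|\rho|^2t}=\int_Xh_t\phi_r\lesssim\|h_t\|_r,
\]
contrary to \eqref{norms}. As $\phi_r$ is bounded, it follows that $q'>r'$.

(b) The formula follows from \eqref{conv} and \eqref{prod} if $p\le2$, and from \eqref{profile} if $p>2$. For $\mu=f(y^{-1}\cdot)$ we have
\[
\cF_p\mu=\what f(i\gamma_p\rho)P(y,\cdot)^{1/p},\qquad\mu\ast\varphi_0=\what f(0)\varphi_0(y^{-1}\cdot).
\]
The first function is not constant. The second is not a multiple of $\varphi_0$, because $\varphi_0$ attains its maximum only at $o$.
\end{proof}

\begin{rem}
For $p=2$, the mass function $\mu\ast\varphi_0/\varphi_0$ is also used in \cite{P}. The identity $\varphi_0(y^{-1}x)=\int_BP(x,b)^{1/2}P(y,b)^{1/2}db$ and Minkowski's inequality give
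\[
\int_K|\mu\ast\varphi_0(kx)|^2\,dk\le\|\mu\|_{(2)}^2\varphi_0(x)^2 .
\]
Moreover, $C_c(X)$ is dense among the functions of $\cL^2(X)$, by truncation and $\|f\|_{(2)}\le\|f\|_1$. Together with \eqref{herz}, this extends that version of the theorem of \cite{P} to all functions in $\cL^2(X)$.
\end{rem}

\section{Results for the heat kernel: rates and optimality}\label{rates}

\subsection{The range $p\in[1,2]$}
For $t\ge1$ and $H\in\fa$, write $z=(H-2t\gamma_p\rho)/\sqrt t$. Let
\[
w_t(H)=\|h_t\|_p^{-p}h_t(\exp H)^pJ(H),
\]
which is a probability density on $\fa_+$. We use the regions
\begin{align*}
\Omega_t&=\{H:\omega(H)>t^{1/10},\ |z|<t^{1/10}\},\\
\Omega_t'&=\{H:\omega(H)>2t^{1/10},\ |z|<\tfrac12t^{1/10}\}.
\end{align*}

\begin{proposition}\label{conc}
For $t\ge1$,
\[
\int_{\fa_+}(1+\omega)^{-p}w_t\lesssim t^{-p/2},\qquad\int_{\fa_+\setminus\Omega_t'}w_t\lesssim t^{-6/5}.
\]
\end{proposition}

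\begin{proof}
We have
\[
-p|\rho|^2t+(2-p)\langle\rho,H\rangle-\frac{p|H|^2}{4t}=-\frac4{p'}|\rho|^2t-\frac p4|z|^2 .
\]
So \eqref{AJ} and \eqref{norms} give $w_t(H)\lesssim t^{-\ell/2}(1+|z|)^Ce^{-p|z|^2/4}\,\Pi$. Here $\Pi=1$ if $p<2$, and $\Pi=\prod_{\alpha\in\Sigma_r^+}t^{-1}(1+\langle\alpha,H\rangle)^2$ if $p=2$. If $p=2$, each factor of $\Pi$ is $O((1+|z|)^2)$, and one of them equals $t^{-1}(1+\omega(H))^2$. If $p<2$, the inequality $\omega(H)\le\sqrt t$ forces $1+|z|\gtrsim\sqrt t$. In both cases we get
\[
w_t(H)\lesssim t^{-\ell/2}\min\{1,t^{-1}(1+\omega(H))^2\}\,e^{-|z|^2/8}.
\]
Hence $\int(1+\omega)^{-2}w_t\lesssim t^{-1}$, and the first estimate follows by Jensen's inequality.

In the variable $z$, the set $\{0<\omega\le2t^{1/10}\}$ lies in finitely many slabs of width $O(t^{-2/5})$. So it contributes $O(t^{-4/5}t^{-2/5})$ to the second integral. The set $\{|z|\ge t^{1/10}/2\}$ contributes less than any power of $t$.
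\end{proof}

\begin{proposition}\label{expand}
There are constants $a_t\ne0$ and functions $u_{p,t}$, converging to $u_p$ in the Schwartz space of $\fa$, such that
\[
h_t(\exp H)=a_te^{-\frac2p\langle\rho,H\rangle}\big(u_{p,t}(z)+O(e^{-\omega(H)})\big)
\]
uniformly for $t\ge1$ and $\omega(H)\ge1$.
\end{proposition}

\begin{proof}
Put $m=0$ if $p<2$, and $m=|\Sigma_r^+|$ if $p=2$. Insert \eqref{HC} into \eqref{inv} and use $|\hc(\la)|^{-2}=\hc(w\la)^{-1}\hc(-w\la)^{-1}$. Then shift the contour to $\fa+i\gamma_p\rho$ and rescale by $\sqrt t$. We obtain
\begin{multline*}
h_t(\exp H)=C_o|W|\,t^{-\frac{\ell+m}2}e^{-\frac4{pp'}|\rho|^2t}e^{-\frac2p\langle\rho,H\rangle}\\
\times\sum_{q\in2Q}e^{-\langle q,H\rangle}\int_\fa e^{i\langle\la,z\rangle}g_t(\la)\,\Gamma_q\Big(\frac\la{\sqrt t}+i\gamma_p\rho\Big)\,d\la ,
\end{multline*}
where $g_t(\la)=t^{m/2}e^{-|\la|^2}\hc(-\la/\sqrt t-i\gamma_p\rho)^{-1}$.

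By the properties of $\hb$, the functions $g_t$ are bounded in the Schwartz space and converge in it. The limit is a nonzero multiple of $e^{-|\la|^2}$ if $p<2$, and of $\varpi(\la)e^{-|\la|^2}$ if $p=2$. Since $\varpi$ is a harmonic polynomial, the Fourier transform of the limit is in both cases a nonzero multiple of $u_p$. So the term $q=0$ gives $u_{p,t}$, after normalization. The other terms add up to $O\big(\sum_{q\ne0}(1+|q|)^de^{-\langle q,H\rangle}\big)=O(e^{-\omega(H)})$.
\end{proof}

\begin{proposition}\label{compact}
Formula \eqref{limit} holds for compactly supported $\mu$. Moreover, $\cE_t(\delta_y)\lesssim t^{-1/2}$ uniformly for $|y|\le2$ and $t\ge1$.
\end{proposition}

\begin{proof}
Let $\mu$ be supported in $\{|y|\le r\}$, with $|\mu|(X)\le1$. All constants below depend only on $X$, $p$ and $r$. By \eqref{herz} we have $\cE_t(\mu)\le2$, so we may assume that $t$ is large.

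If $x^+\notin\Omega_t$ and $|y|\le r$, then $(y^{-1}x)^+\notin\Omega_t'$ by \eqref{lip}. By Minkowski's inequality and Proposition \ref{conc},
\begin{equation}\label{outside}
\|E_t\mu\|_{L^p(\{x^+\notin\Omega_t\})}\le2\|h_t\|_{L^p(\{x^+\notin\Omega_t'\})}\lesssim t^{-3/5}\|h_t\|_p .
\end{equation}

Now let $H\in\Omega_t$, $k\in K$ and $|y|\le r$. Write $k^{-1}y=n\exp(A_0)k'$, where $A_0=A(y,kM)$. Then
\[
y^{-1}k\exp H=k'^{-1}\exp(H-A_0)\cdot\exp(-H)n^{-1}\exp H .
\]
The element $\exp(-H)n^{-1}\exp H$ has length $O(e^{-\omega(H)})$. So \eqref{lip} gives $(y^{-1}k\exp H)^+=H-A_0+O(e^{-\omega(H)})$. By Proposition \ref{expand} and Taylor's formula,
\begin{multline*}
h_t(y^{-1}k\exp H)=a_te^{-\frac2p\langle\rho,H\rangle}P(y,kM)^{1/p}\\
\times\Big(u_{p,t}(z)-t^{-1/2}\langle A_0,\nabla u_{p,t}(z)\rangle+O\big(t^{-1}(1+|z|)^{-\ell-1}\big)\Big).
\end{multline*}
The errors $O(e^{-\omega(H)})$ have been absorbed in the last term, which the definition of $\Omega_t$ allows. We integrate against $\mu$, and subtract $\cF_p\mu(kM)$ times the same formula for $y=o$. The result is
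\begin{multline*}
E_t\mu(k\exp H)=-a_te^{-\frac2p\langle\rho,H\rangle}\\
\times\Big(t^{-1/2}\langle V_p\mu(kM),\nabla u_{p,t}(z)\rangle+O\big(t^{-1}(1+|z|)^{-\ell-1}\big)\Big).
\end{multline*}

In the variable $z$, the indicator function of $\Omega_t$ converges almost everywhere to that of $\mathcal C_p$. So \eqref{car} and dominated convergence give
\[
\frac{t^{p/2}\|E_t\mu\|_{L^p(\{x^+\in\Omega_t\})}^p}{c_J|a_t|^pt^{\ell/2}}\longrightarrow\|\langle V_p\mu,\nabla u_p\rangle\|_{L^p(B\times\mathcal C_p)}^p ,
\]
and the left side is bounded uniformly in $\mu$. In the same way, Propositions \ref{conc} and \ref{expand} give
\[
\frac{\|h_t\|_p^p}{c_J|a_t|^pt^{\ell/2}}\longrightarrow\|u_p\|_{L^p(\mathcal C_p)}^p .
\]
Together with \eqref{outside}, these two limits prove both assertions.
\end{proof}

To pass to data with only a first moment, we estimate the two terms in Proposition \ref{basic}.

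\begin{proposition}\label{two}
\begin{enumerate}
\item[(a)] $D_{h_t}(r)\lesssim(1+r)t^{-1/2}$ for $r\ge0$ and $t\ge1$.
\item[(b)] If $\xi=\cF_p\mu$, then $\osc_\xi(e^{-a})\lesssim(1+a)^{-1}\|\mu_1\|_{(p)}$ for $a\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $B=K/M$ its normal homogeneous metric. Then $\dist(b,b_0)\lesssim\min\{1,|Y(b)|\}$.

(a) Let $|y|\le2$. The functions $\xi=P(y,\cdot)^{1/p}$ are uniformly Lipschitz on $B$. For $g=k_1\exp H\,k_2$, \eqref{contr} gives
\[
|\xi(g\cdot b_0)-\xi(k_1M)|^p\lesssim e^{-c\,\omega(H)}|Y(k_2M)|^c ,
\]
with $c$ as in Proposition \ref{tail}. By Propositions \ref{tail} and \ref{conc},
\[
\int_G|\xi(g\cdot b_0)-M_p\delta_y(g)|^ph_t(g)^p\,dg\lesssim t^{-p/2}\|h_t\|_p^p .
\]
We combine this with the bound for $\cE_t(\delta_y)$ in Proposition \ref{compact}, and use \eqref{diff} with $\mu=\delta_y$. We get
\[
\int_KP(y,kM)\,d_{h_t}(s_{y,k})^p\,dk=\|h_t\|_p^{-p}\int_G|h_t(y^{-1}g)-\xi(g\cdot b_0)h_t(g)|^p\,dg\lesssim t^{-p/2}.
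\]
Hence $\int_Kd_{h_t}(s_{y,k})\,dk\lesssim t^{-1/2}$. Integrating over $|y|\le2$ gives $\int_{|s|\le2}d_{h_t}(s)\,ds\lesssim t^{-1/2}$. Now apply Proposition \ref{stein}.

(b) A point of $U_{e^{-a}}$ has the form $k'M$, with $k'=\exp Z$, $Z\in\mathfrak k$ and $|Z|\lesssim e^{-a}$. For $g\in G$ and a suitable constant $C_1>0$,
\[
\dist(k'^{-1}go,go)\le|\Ad(g^{-1})Z|\lesssim e^{C_1|g|-a}.
\]
If $|y|\le a/(2C_1)$, then \eqref{lip} gives $|A(y,kk'M)-A(y,kM)|\lesssim e^{-a/2}$. Therefore
\[
|P(y,kk'M)^{1/p}-P(y,kM)^{1/p}|\lesssim e^{-a/2}P(y,kM)^{1/p}.
\]
So the part of $\mu$ in this ball contributes $O(e^{-a/2}\|\mu\|_{(p)})$ to $\osc_\xi(e^{-a})$. The rest of $\mu$ contributes at most twice its norm, and that norm is $O((1+a)^{-1}\|\mu_1\|_{(p)})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rate}(a)}]
Apply Proposition \ref{basic} with $\varepsilon=1$. Propositions \ref{two} and \ref{conc} then give $\cE_t(\mu)\lesssim t^{-1/2}\|\mu_1\|_{(p)}$. Since $|V_p\mu|\le\cF_p|\mu_1|$, the right side of \eqref{limit} is also a seminorm in $\mu$ that is bounded by a multiple of $\|\mu_1\|_{(p)}$. By dominated convergence, the restrictions of $\mu$ to large balls converge to $\mu$ in the norm $\|\mu_1\|_{(p)}$. So \eqref{limit} follows from Proposition \ref{compact}.

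The function $u_p$ is a nonzero real analytic Schwartz function. So none of its directional derivatives vanishes identically on $\mathcal C_p$, and the limit is zero only if $V_p\mu=0$. Finally,
\[
\int_B\langle\rho,V_p\mu(b)\rangle\,db=\int_X\frac{d}{d\gamma}\Big|_{\gamma=\gamma_p}\varphi_{-i\gamma\rho}(y)\,d\mu(y).
\]
For $y\ne o$, the function $\gamma\mapsto\varphi_{-i\gamma\rho}(y)$ is even and strictly convex. So its derivative at $\gamma_p$ is positive if $p<2$. Hence $V_p\mu\ne0$ when $p<2$ and $\mu$ is positive and nontrivial.
\end{proof}

\subsection{The range $p\in[2,\infty]$}

\begin{proof}[\textbf{Proof of Theorem \ref{rate}(b)}]
For $\la\in\fa$ put
\[
\mathcal Q(x,\la)=\frac12\int_B\langle\la,A(x,b)\rangle^2P(x,b)^{1/2}\,db .
\]
By $W$-invariance, the gradient of $\la\mapsto\varphi_\la(x)$ vanishes at $0$. Hence
\begin{equation}\label{taylor}
\begin{gathered}
\varphi_0(x)-\varphi_\la(x)=\mathcal Q(x,\la)+O\big(|\la|^3|x|^3\varphi_0(x)\big),\\
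|\varphi_0(x)-\varphi_\la(x)|\le\tfrac12|\la|^2|x|^2\varphi_0(x).
\end{gathered}
\end{equation}
Let $Z_t$ and $Z$ be random vectors in $\fa$ with densities proportional to $e^{-|\la|^2}|\hc(\la/\sqrt t)|^{-2}$ and $e^{-|\la|^2}\varpi(\la)^2$. The density of $Z_t$ converges pointwise to that of $Z$, and it is $O(e^{-|\la|^2/2})$ uniformly in $t\ge1$. Put $\Phi(x)=\mathbb E\,\mathcal Q(x,Z)$. Then $\Phi(o)=0$, and $\Phi(x)>0$ for $x\ne o$.

Let $p=2$ and let $\mu$ be radial. The Plancherel theorem gives
\[
\cE_t(\mu)^2=\mathbb E\,|\what\mu(Z_{2t}/\sqrt{2t})-\what\mu(0)|^2 .
\]
By \eqref{taylor} and dominated convergence,
\begin{equation}\label{lim2}
\lim_{t\to\infty}t\,\cE_t(\mu)=\frac12\Big(\mathbb E\,\Big|\int_X\mathcal Q(y,Z)\,d\mu(y)\Big|^2\Big)^{1/2}.
\end{equation}
If $\mu$ is positive and nontrivial, this is at least $\frac12\int\Phi\,d\mu>0$.

Let $p>2$, and put $\Phi_t=t(\varphi_0-h_t/h_t(o))$. By \eqref{inv}, $\Phi_t=t\,\mathbb E(\varphi_0-\varphi_{Z_t/\sqrt t})$. So \eqref{taylor} shows that $\Phi_t\to\Phi$ locally uniformly and that $|\Phi_t(x)|\lesssim|x|^2\varphi_0(x)$. Since $\mu\ast\varphi_0=M_p\mu\cdot\varphi_0$,
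\[
t\,E_t\mu/h_t(o)=M_p\mu\cdot\Phi_t-\mu\ast\Phi_t .
\]
By \eqref{harn}, the right side converges locally uniformly to $M_p\mu\cdot\Phi-\mu\ast\Phi$. It is dominated by a constant multiple of
\[
\int_X(1+|x|+|y|)^2\varphi_0(y^{-1}x)\,d|\mu|(y).
\]
Let $\mu_2=(1+|\cdot|)^2|\mu|$. If $\mu_2$ is finite, this majorant is at most a multiple of $\mu_2\ast((1+|\cdot|)^2\varphi_0)$. If $\mu$ is radial, it is at most $\what{\mu_2}(0)(1+|x|)^2\varphi_0(x)$. In both cases the bound lies in $L^p(X)\cap C_0(X)$. Since $\|h_t\|_p/h_t(o)\to\|\varphi_0\|_p$, we conclude that
\begin{equation}\label{limp}
\lim_{t\to\infty}t\,\cE_t(\mu)=\|\varphi_0\|_p^{-1}\|M_p\mu\cdot\Phi-\mu\ast\Phi\|_p .
\end{equation}
The function $M_p\mu\cdot\Phi-\mu\ast\Phi$ is continuous, and its value at $o$ is $-\int\Phi(y^{-1})\,d\mu(y)$. This value is negative if $\mu$ is positive and nontrivial.
\end{proof}

\subsection{Absence of a rate in the whole class}

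\begin{proof}[\textbf{Proof of Theorem \ref{rate}(c)}]
Let $r=\min\{p,2\}$. The radial functions in $\cL^p(X)$ form a Banach space with the norm $\int|f|\phi_r$. The operator $E_t$ is bounded from this space to $L^p(X)$. This follows from \eqref{herz} if $p\le2$, and from $h_t\le h_t(o)\varphi_0$ if $p>2$.

Fix $t\ge1$. Choose radial $f_j\ge0$, supported in $\{|y|\ge j\}$, with $\int f_j\phi_r=1$. For each $x$, \eqref{AJ} and the bound $\phi_r(y)\ge e^{-2|\rho||y|}$ give
\[
f_j\ast h_t(x)\le\sup_{|y|\ge j}\frac{h_t(y^{-1}x)}{\phi_r(y)}\longrightarrow0\qquad(j\to\infty).
\]
So $E_tf_j\to-h_t$ pointwise. By Fatou's lemma, the operator norm of $E_t$ is at least $\|h_t\|_p$. Hence the operators $\theta(n)\|h_n\|_p^{-1}E_n$, $n\in\N$, have unbounded norms. The Banach--Steinhaus theorem gives the required $f$.
\end{proof}

\end{document}
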